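# Exact eigenvalue asymptotics and spectral rigidity for polynomial Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Schrödinger operators with a complex polynomial potential of degree $m\ge3$ and decay in any two non-adjacent Stokes sectors. We extend Shin's quantization formula to all orders, with explicit coefficients and the exact index. The series diverges, but its Borel sum gives the large eigenvalues exactly. From this we determine all isospectral pairs of such operators, and all such operators with infinitely many real eigenvalues. In particular, the spectrum of a real anharmonic oscillator on the line determines its polynomial potential up to isometry, except for supersymmetric pairs $w^2\pm w'+c$ of degree $8,12,16,\dots$.

## 1. Introduction

Fix integers $m\ge3$ and $1\le\ell\le m-1$, and put
$$N=m+2,\qquad \omega=e^{2\pi i/N},\qquad \rho=\frac12+\frac1m,\qquad \sigma_j=\rho-\frac jm .$$
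Following Shin [1, 2], we study
$$-\psi''+U\psi=E\psi,\qquad U(z)=(-1)^\ell(iz)^m-\sum_{j=1}^m a_j(iz)^{m-j},\qquad a\in\mathbb C^m, \tag{1}$$
with $\psi\to0$ along the rays $\arg z=-\frac\pi2\pm\frac{(\ell+1)\pi}{N}$. We call $\ell$ the *level*. The level $\ell=m/2$ is the usual problem in $L^2(\mathbb R)$ with $U=z^m+\cdots$.

The eigenvalues are the zeros of an entire Wronskian, and multiplicity means order of vanishing. We list them with multiplicity, by nondecreasing modulus, as $E_0,E_1,\dots$. A polynomial $g$ is *PT-symmetric* if it equals $g^*(z):=\overline{g(-\bar z)}$.

### Previous results

- The main theorem of [1] expands $n+\frac12$ in the powers $E_n^{\sigma_j}$, $j\le N/2$, with error $o(1)$ and an unknown integer shift of the index. In [2] Shin reached $j\le m+1$ with error $O(E_n^{-\rho})$, still with an unknown shift. This is the best result I know that covers all $m,\ell,a$.
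- For $\ell=\lfloor m/2\rfloor$, expansions to all orders exist by Fedoryuk [3], and by Helffer and Robert [4] in the self-adjoint case. Duraffour [5] obtains exponentially sharp Bohr–Sommerfeld rules in a self-adjoint semiclassical setting.
- Ramond [6] recently proved that the shift is zero for odd $m$. He also announces a sequel on odd oscillators, with all-order expansions and an exponentially small remainder.
- Assuming $\gcd(m,\ell)=1$, Shin [2] proved that the eigenvalues, known up to $o(1)$, determine $U$ up to translation. Under the same assumption, he proved that infinitely many eigenvalues are real if and only if a translate of $U$ is PT-symmetric. The assumption excludes every problem with $\ell=m/2$.

### New results

**Theorem 1.** Let $c_j(a)$ be the real polynomials defined in (6) below, so that
$$c_0=\frac{\sin(\ell\pi/m)\,\Gamma(1+\frac1m)}{\sqrt\pi\,\Gamma(\frac32+\frac1m)} .$$
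The following hold for all $m,\ell,a$, with constants locally uniform in $a$.

**(a)** There is a unique function $\Phi$ that, for large $|E|$ in each closed subsector of $-\frac{2\pi}N<\arg E<2\pi-\frac{2\pi}N$, is holomorphic and satisfies
$$\Big|\Phi(E)-\sum_{j<J}c_jE^{\sigma_j}\Big|\le C^{J+1}\,\Gamma\Big(1+\frac{2J}N\Big)|E|^{\sigma_J}\qquad\text{for all }J\ge0 .$$
Thus $\Phi$ is the Borel sum of the series $\sum c_jE^{\sigma_j}$. This series diverges for every $a$.

**(b)** We have $\arg E_n\to0$. For large $n$ the eigenvalue $E_n$ is simple, $|E_n|<|E_{n+1}|$, and
$$\Phi(E_n)=n+\tfrac12 .$$

**(c)** For some $\eta>0$,
$$n+\tfrac12=\sum_{j<\eta n}c_j(a)E_n^{\sigma_j}+O(e^{-\eta n}).$$

Call a change of variable *admissible* if it is $z\mapsto z+z_0$ or, when $\ell=m/2$, $z\mapsto\pm z+z_0$, with $z_0\in\mathbb C$. Call $(U,\tilde U)$ a *Darboux pair* if
$$U=w^2+d\,w'+c,\qquad \tilde U=w^2-d\,w'+c,$$
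where $w$ is a polynomial of degree $m/2$, $c\in\mathbb C$, and either $d=1$, or $m=4$ and $d$ is any positive integer. The pairs with $d=1$ are the classical supersymmetric partners. The quartic pairs appear in Eremenko and Gabrielov [7]. We show that these are the only sources of spectral coincidence.

**Theorem 2.** There is $K=K(m)$ such that, for two potentials $U,\tilde U$ of the form (1), the following are equivalent.

1. $\operatorname{dist}(E_n,\{\tilde E_0,\tilde E_1,\dots\})\le n^{-K}$ for all $n$ in a set of positive upper density.
2. The two spectra differ by finitely many eigenvalues.
3. After an admissible change of variable in $\tilde U$, either $\tilde U=U$ or $(U,\tilde U)$ is a Darboux pair.

The spectra are equal, with multiplicities, if and only if statement 3 holds with $\tilde U=U$ or with $\ell$ even.

The exponent $K$ comes from Hilbert's basis theorem and is not computed here.

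**Corollary 3.** Let $U,\tilde U$ be real polynomials of even degrees at least $4$, with positive leading coefficients. Their Schrödinger operators in $L^2(\mathbb R)$ have the same spectrum if and only if, after composing $\tilde U$ with an isometry of $\mathbb R$, either $\tilde U=U$ or
$$U=w^2+w'+c,\qquad \tilde U=w^2-w'+c$$
with $w$ a real polynomial of even degree at least $4$.

For general confining potentials, by contrast, isospectral sets can be infinite-dimensional [8].

**Theorem 4.** Problem (1) has infinitely many real eigenvalues if and only if, after a complex translation, one of the following holds:

- **(A)** $U$ is PT-symmetric;
- **(B)** $\ell=m/2$ and $U$ has real coefficients;
- **(C)** $m$ and $\ell$ are even, and $U=w^2+w'+c$ with $w$ a PT-symmetric polynomial and $c\in\mathbb R$.

In each case all but finitely many eigenvalues are real.

Potentials of type (C) on the line were proposed in optics by Yang [9]. The new point is that the list is complete. Two examples of (C) that have no translate of type (A) or (B) are $-z^6-3iz^2$ at level $2$, and $z^8+2iz^5+4z^3-z^2+i$ on the real line.

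### Method

The coefficient $c_j$ contains the factor $\sin((j-1)\ell\pi/m)$. When $\gcd(m,\ell)>1$, this factor erases some of the equations that would determine the $a_j$. We recover the missing information by summation. The series determines the entire function $e^{-2\pi i\Phi}$, whose zeros are the spectra at levels $\ell\pm1$. Two consecutive levels then determine level $1$.

The functional relations (12) and (13) below are the T- and Y-systems of Dorey and Tateo [10]; see Ito, Mariño and Shu [11] for general polynomials. Their link with resummed WKB periods comes from exact WKB analysis [11, 12]. We prove everything we need about them.

## 2. Preliminaries and the coefficients

Put $\epsilon=(-1)^{\ell+1}$ and $\omega^t=e^{2\pi it/N}$. The substitution
$$x=i\omega^{(\ell+1)/2}z,\qquad \lambda=\omega^{-(\ell+1)}E,\qquad v_j=\epsilon\,\omega^{j(\ell+1)/2}a_j \tag{2}$$
turns (1) into
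$$y''=Qy,\qquad Q=V+\lambda,\qquad V(x)=x^m+\sum_{j=1}^mv_jx^{m-j}. \tag{3}$$
The boundary condition becomes decay in $S_0$ and $S_{\ell+1}$, where $S_k=\{|\arg x-2\pi k/N|<\pi/N\}$. The substitution takes Darboux pairs to Darboux pairs.

In asymptotic formulas, $\lambda$ lies on the Riemann surface of the logarithm. For real $t$, multiplication by $\omega^t$ adds $2\pi t/N$ to its argument. Asymptotics in an open sector are understood as $\lambda\to\infty$, uniformly in closed subsectors and locally uniformly in $v$.

We write $G\sim\hat S$ for a complete asymptotic expansion. We write $G\approx e^{\hat S}$ if $G$ has no large zeros in closed subsectors and a branch of its logarithm satisfies $\log G\sim\hat S$.

### Three classical facts

Write $\sqrt V=\sum_{j\ge0}b_jx^{m/2-j}$ for large $x$. Set
$$F(x)=\sum_{j<N/2}\frac{b_j\,x^{N/2-j}}{N/2-j},$$
and let $\nu=b_{N/2}$ for even $m$ and $\nu=0$ for odd $m$.

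**(S)** (Sibuya [13]; restated in [1, §2].) Equation (3) has a solution $f(x,v,\lambda)$, entire in all variables, such that
$$f=x^{-m/4-\nu}e^{-F}(1+o(1)),\qquad f'=-x^{m/4-\nu}e^{-F}(1+o(1))$$
as $x\to\infty$ in closed subsectors of $|\arg x|<3\pi/N$, locally uniformly in $(v,\lambda)$. Every solution decaying in $S_0$ is a multiple of $f$. The functions $f(0,v,\cdot)$ and $f'(0,v,\cdot)$ have order $\rho<1$.

**(RS)** (Ramis–Sibuya theorem [14].) Let finitely many open sectors cyclically cover a punctured disc about $s=0$. Let $G_k$ be bounded holomorphic functions on them, with $G_k-G_{k+1}=O(e^{-\eta|s|^{-N/2}})$ on the overlaps, where $\eta>0$. Then there is a series $\sum\beta_js^j$ such that, on closed subsectors,
$$\Big|G_k(s)-\sum_{j<J}\beta_js^j\Big|\le C^{J+1}\Gamma(1+2J/N)|s|^J\qquad\text{for all }J\geq 0 .$$
The constant $C$ depends only on the sectors and the assumed bounds.

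**(W)** (Watson's lemma [14].) On a sector of opening greater than $2\pi/N$, at most one holomorphic function satisfies these estimates with a given series.

### The coefficients

Define the usual WKB terms $p_0=Q^{1/2},p_1,p_2,\dots$ by requiring that $p=\sum t^rp_r$ formally solve
$$p^2+t\,p^{1/2}(p^{-1/2})''=Q .$$
For example, $p_1=\frac18Q''Q^{-3/2}-\frac5{32}Q'^2Q^{-5/2}$. By induction, $p_r$ is a rational linear combination of products $Q^{1/2-r-s}Q^{(n_1)}\cdots Q^{(n_s)}$, where the $n_1,\dots,n_s$ are positive and sum to $2r$.

Give $x,v_j,\lambda$ the weights $1,j,m$. Then $p_r$ has weight $m/2-rN$. Expanding in powers of $v$ by the binomial theorem gives
$$p_r=\sum_{j\ge rN}\ \sum_{k\ge j/m}\gamma_{r,j,k}(v)\,x^{mk-j}(x^m+\lambda)^{1/2-k}. \tag{4}$$
The inner sums are finite, and $\gamma_{r,j,k}\in\mathbb Q[v]$ is homogeneous of weight $j-rN$. Define
$$h_{j,r}(v)=\frac1m\sum_k\gamma_{r,j,k}(v)\frac{\Gamma(k-\frac{j-1}m)}{\Gamma(k-\frac12)},\qquad h_j=\sum_{0\le r\le j/N}h_{j,r}, \tag{5}$$
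$$c_j(a)=\frac{2\sin\frac{(j-1)\ell\pi}{m}}{\Gamma(1+\sigma_j)}\sum_{0\le r\le j/N}\epsilon^r\,h_{j,r}(\epsilon a). \tag{6}$$
As a check, $U=z^4$ on the line gives $c_6=-\Gamma(\frac34)/(4\sqrt\pi\,\Gamma(\frac14))$, the classical second WKB coefficient.

### The Cauchy data of Sibuya's solution

Let $\hat p=\sum_rp_r|_{x=0}=\lambda^{1/2}+\cdots$ and $\hat p'=\sum_r\partial_xp_r|_{x=0}$. These are formal series in descending powers of $\lambda$.

**Lemma 5.** In $|\arg\lambda|<\pi$,
$$f(0)\approx\hat p^{-1/2}e^{\hat L},\qquad \frac{f'(0)}{f(0)}\sim-\hat p-\frac{\hat p'}{2\hat p},$$
where
$$\hat L(\lambda)=\sum_{j\ne N/2}\Gamma(-\sigma_j)h_j\lambda^{\sigma_j}-\frac\nu m\log\lambda+\kappa(v).$$
For odd $m$, $\kappa=0$. For even $m$, $\kappa$ is a homogeneous polynomial of weight $N/2$, and $h_{N/2}=\nu/m$.

*Proof.* Let $x\ge0$, let $|\arg\lambda|\le\pi-\delta$ with $|\lambda|$ large, and put $R=x+|\lambda|^{1/m}$. Then $|x^m+\lambda|\asymp R^m$ and $Q=(x^m+\lambda)(1+O(1/R))$. Hence (4) converges, its terms with $j\ge J$ sum to $O(R^{m/2-J})$, and each $x$-derivative gains a factor $1/R$.

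Fix $M$, and put $P=p_0+\dots+p_M$ and $\xi(x)=\int_0^xP$. Then $\operatorname{Re}P>0$, and
$$\varrho:=Q-P^2-P^{1/2}(P^{-1/2})''=O(R^{m-(M+1)N}).$$
The function $P^{-1/2}e^{-\xi}\chi$ solves (3) if
$$\chi(x)=1+\frac12\int_x^\infty\big(1-e^{-2(\xi(t)-\xi(x))}\big)\frac{\varrho(t)}{P(t)}\chi(t)\,dt .$$
The exponential has modulus at most $1$, and $\int_0^\infty|\varrho/P|=O(|\lambda|^{-(2M+1)\rho})$. Iteration gives a solution with $\chi(\infty)=1$, for which both $\chi-1$ and $\chi'/P$ are $O(|\lambda|^{-(2M+1)\rho})$. Comparison with (S) yields
$$f=e^IP^{-1/2}e^{-\xi}\chi,\qquad I=\lim_{X\to\infty}\big(\xi(X)-F(X)-\nu\log X\big).$$

We compute $I$ term by term from (4), using $\sum_k\gamma_{0,j,k}=b_j$. For $j>N/2$,
$$\int_0^\infty x^{mk-j}(x^m+\lambda)^{1/2-k}dx=\frac{\Gamma(k-\frac{j-1}m)\,\Gamma(-\sigma_j)}{m\,\Gamma(k-\frac12)}\lambda^{\sigma_j}.$$
For $j<N/2$ we have $0<\sigma_j<1$. By analytic continuation of the beta integral, the same formula holds after subtracting $x^{m/2-j}$ from the integrand. These subtractions account for $F$.

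For $j=N/2$, the integral over $[0,X]$ is $\log X-\frac1m\log\lambda+\text{const}+o(1)$, with a constant depending only on $k$ and $m$. This gives the last two terms of $\hat L$. The identity $h_{N/2}=\nu/m$ follows from (5). Since $M$ is arbitrary, the lemma follows. ∎

The leading coefficient of $\hat L$ is $L_0=\Gamma(-\rho)h_0$. It is positive, because both factors are negative.

## 3. Wronskians in a cut plane

For $k\in\mathbb Z$, put $v^{[k]}_j=\omega^{-jk}v_j$ and
$$y_k(x,\lambda)=(2i)^{-1/2}\,\omega^{k/2-(-1)^kk\nu}\,f(\omega^{-k}x,v^{[k]},\omega^{2k}\lambda).$$
This solves (3) and decays in $S_k$. The solution $y_{k+N}$ is a constant multiple of $y_k$. Define
$$W_{j,k}=y_jy_k'-y_j'y_k,\qquad T_{k,\ell}=W_{k,k+\ell+1}.$$

Under (2), the eigenvalues are the zeros of $T_{0,\ell}$. Two entire families of nonzero solutions decaying in the same sector differ by a zero-free entire factor in $\lambda$. Hence admissible changes of variable preserve the spectrum with multiplicities.

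Put
$$\Lambda_k(\lambda)=(-1)^k\hat L(e^{2\pi ik}\lambda),\qquad \Sigma_t=\{0<\arg(\omega^t\lambda)<2\pi\}.$$

**Proposition 6.** We have $W_{k,k+1}=1$. For $0\le\ell\le m$,
$$T_{k,\ell}\approx\exp(\Lambda_k-\Lambda_{k+\ell})\quad\text{in }\Sigma_{2k+\ell+1}. \tag{7}$$

*Proof.* For now, exclude the finitely many directions in which some $\omega^{2t}\lambda$, $t\in\mathbb Z$, is negative. Write
$$\arg(\omega^{2t}\lambda)=\vartheta_t+2\pi q_t,\qquad|\vartheta_t|<\pi,\quad q_t\in\mathbb Z.$$

*Step 1: Cauchy data.* Apply Lemma 5 with coefficients $v^{[t]}$ and parameter
$$e^{-2\pi iq_t}\omega^{2t}\lambda=\omega^{-mt}e^{2\pi i(t-q_t)}\lambda .$$
This replaces $p_r(x)$ by $(-1)^{q_t}\omega^tp_r(\omega^tx)$. Also $h_j(v^{[t]})=\omega^{-jt}h_j(v)$ and $\omega^{-jt-mt\sigma_j}=(-1)^t$, while $\nu$ and $\kappa$ are multiplied by $(-1)^t$. So $\hat L$ is replaced by
$$(-1)^{q_t}\Lambda_{t-q_t}+(-1)^t\,2\pi it\nu/N .$$
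The last term is cancelled by the normalization of $y_t$.

For the rest of the proof, evaluate all $y_t$ at $x=0$ and put $u_t=y_t'/y_t$. We have obtained
$$y_t\approx(2i)^{-1/2}\,i^{q_t}\hat p^{-1/2}\exp\big((-1)^{q_t}\Lambda_{t-q_t}\big),\qquad u_t\sim-(-1)^{q_t}\hat p-\frac{\hat p'}{2\hat p}. \tag{8}$$

Let $k'=k+\ell+1$, so that $T_{k,\ell}=y_ky_{k'}(u_{k'}-u_k)$. If $(q_k,q_{k'})=(0,1)$, then $u_{k'}-u_k\sim2\hat p$, and (8) gives the expansion (7).

The Wronskian $W_{k,k+1}$ does not depend on $\lambda$, as one sees by computing it from (S) on the ray between $S_k$ and $S_{k+1}$. The case just treated, with $\ell=0$, shows that it equals $1$. Hence
$$u_{t+1}-u_t=\frac1{y_ty_{t+1}},\qquad u_{t+N}=u_t. \tag{9}$$

*Step 2: dominant increments.* We have $\log|y_t|=(L_0\cos\rho\vartheta_t+o(1))|\lambda|^\rho$. If $q_t=q_{t+1}$, then $\vartheta_{t+1}-\vartheta_t=4\pi/N$, and so
$$\log|u_{t+1}-u_t|=-\Big(2L_0\cos\frac\pi m\,\cos\frac{\rho(\vartheta_t+\vartheta_{t+1})}2+o(1)\Big)|\lambda|^\rho .$$
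The main term increases strictly with $|\vartheta_t+\vartheta_{t+1}|$.

Consider a run of consecutive indices on which $q_t$ is constant. If the mean of $\vartheta_t$ over the run is positive, the last increment of $u_t$ exceeds all the others by an exponentially large factor. If the mean is negative, the first increment does.

*Step 3: the remaining cases.* Let $\varphi=\arg(\omega^{2k+\ell+1}\lambda)\in(0,2\pi)$. The arguments of $\omega^{2k'}\lambda$ and $\omega^{2k}\lambda$ have sum $2\varphi$, and their difference lies in $(0,4\pi)$. Therefore $q_{k'}+q_k$ and $q_{k'}-q_k$ both lie in $\{0,1,2\}$.

This leaves four cases besides $(0,1)$. Using (9), Step 2 and $q_{t+N}=q_t+2$, we find:

| $(q_k,q_{k'})$ | run | mean of $\vartheta_t$ | $T_{k,\ell}$, up to exponentially small relative error |
|---|---|---|---|
| $(0,0)$ | $k,\dots,k'$ | $\varphi$ | $y_k/y_{k'-1}$ |
| $(1,1)$ | $k,\dots,k'$ | $\varphi-2\pi$ | $y_{k'}/y_{k+1}$ |
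| $(-1,1)$ | $k',\dots,k+N$ | $\varphi$ | $-y_{k'}/y_{k-1}$ |
| $(0,2)$ | $k',\dots,k+N$ | $\varphi-2\pi$ | $-y_k/y_{k'+1}$ |

The denominators have $q=0,1,-1,2$ respectively. In every row, (8) gives $\exp(\Lambda_k-\Lambda_{k+\ell})$.

*Step 4: the excluded rays.* For $J>N/2$, let $Z_J$ be the series $\Lambda_k-\Lambda_{k+\ell}$ truncated before $\lambda^{\sigma_J}$. The function $\lambda^{-\sigma_J}(T_{k,\ell}e^{-Z_J}-1)$ has order at most $\rho$. It is bounded on the sides of a thin sector around an excluded ray in $\Sigma_{2k+\ell+1}$. By the Phragmén–Lindelöf principle, it is bounded inside that sector for large $|\lambda|$. ∎

Now define the entire functions
$$Y_{k,\ell}=T_{k,\ell+1}\,T_{k+1,\ell-1}=\frac{W_{k,k+\ell+2}\,W_{k+1,k+\ell+1}}{W_{k,k+1}\,W_{k+\ell+1,k+\ell+2}} .$$
The last expression does not depend on the normalization of the $y_t$, so $Y_{k+N,\ell}=Y_{k,\ell}$. Also $Y_{k,0}=Y_{k,m}=0$.

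Put
$$\alpha_j=\frac{\pi(1-j)}m,\qquad \zeta_j=e^{2i\alpha_j}=-e^{2\pi i\sigma_j},\qquad \mu_j=-\frac{2\pi e^{i\alpha_j}h_j(v)}{\Gamma(1+\sigma_j)} .$$
Since $\cos\alpha_j=\sin\pi\sigma_j$, Euler's reflection formula gives
$$\Lambda_k+\Lambda_{k+1}=\sum_{j\ge0}\mu_j\zeta_j^k\lambda^{\sigma_j}.$$
This includes $j=N/2$, where both sides have the constant term $(-1)^k2\pi i\nu/m$. By (7), for $1\le\ell\le m-1$,
$$Y_{k,\ell}\approx\exp(\Lambda_k+\Lambda_{k+1}-\Lambda_{k+\ell}-\Lambda_{k+\ell+1})=\exp\sum_{j\ge0}\mu_j\zeta_j^k(1-\zeta_j^\ell)\lambda^{\sigma_j} \tag{10}$$
in $\Sigma_{2k+\ell+2}$. The exponent has leading term $-2\pi ic_0(\omega^{2k+\ell+1}\lambda)^\rho$.

Denote the exponent for $k=0$ by $\hat\Psi_\ell[V]$. Under (2),
$$e^{i(\ell+1)\alpha_j}\lambda^{\sigma_j}=\omega^{-j(\ell+1)/2}E^{\sigma_j},\qquad \omega^{-j(\ell+1)/2}h_{j,r}(v)=\epsilon^rh_{j,r}(\epsilon a).$$
Therefore
$$\hat\Psi_\ell[V]=\sum_j\mu_j(1-\zeta_j^\ell)\lambda^{\sigma_j}=-2\pi i\sum_jc_j(a)E^{\sigma_j}. \tag{11}$$

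Finally, the Plücker identity for $y_k,y_{k+1},y_{k+\ell+1},y_{k+\ell+2}$ reads
$$T_{k,\ell}\,T_{k+1,\ell}=1+Y_{k,\ell}. \tag{12}$$
Applying it at the levels $\ell\pm1$ gives
$$Y_{k,\ell}\,Y_{k+1,\ell}=(1+Y_{k,\ell+1})(1+Y_{k+1,\ell-1}). \tag{13}$$

## 4. Proof of Theorem 1

### Part (a)

Let $\varphi=\arg(\omega^{2k+\ell+2}\lambda)\in(0,2\pi)$. By (10),
$$\log|Y_{k,\ell}|=\big(2\pi c_0\cos\rho(\varphi-\pi)+o(1)\big)|\lambda|^\rho .$$
The cosine is negative when $\varphi$ is within $2\pi/N$ of $0$ or $2\pi$. To cover the cut itself, apply Phragmén–Lindelöf in a thin sector around it to $Y_{k,\ell}\exp(\eta(\omega^{2k+\ell+2}\lambda)^\rho)$, with $\eta>0$ small. We obtain
$$Y_{k,\ell}=O(e^{-\eta|\lambda|^\rho})\quad\text{in each closed subsector of }|\arg(\omega^{2k+\ell+2}\lambda)|<2\pi/N, \tag{14}$$
for some $\eta>0$ depending on the subsector.

Since $Y_{k,\ell}$ is single-valued, we may apply (10) at $e^{-2\pi ik}\lambda$. Thus a branch $\Psi_k$ of $(-1)^k\log Y_{k,\ell}$ satisfies
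$$\Psi_k\sim\hat\Psi_\ell[V]\quad\text{in }\Sigma_{\ell+2-km}.$$
The series is the same for all $k$.

Modulo $2\pi$, the sectors for $k$ and $k+1$ overlap in $|\arg(\omega^{2k+\ell+3}\lambda)|<2\pi/N$. There, (14) applies to both $Y_{k,\ell+1}$ and $Y_{k+1,\ell-1}$. The difference $\Psi_k-\Psi_{k+1}$ tends to zero and is, up to sign, a logarithm of (13). Hence it is $O(e^{-\eta|\lambda|^\rho})$.

Put $s=\lambda^{-1/m}$ and $G_k(s)=\lambda^{-\rho}\Psi_k(\lambda)$. We have
$$\Psi_{k+N}(e^{2\pi im}\lambda)=(-1)^N\Psi_k(\lambda),$$
because the two sides agree modulo $2\pi i$ and have the same expansion. So $G_{k+N}=G_k$.

The $N$ functions $G_k$ live on sectors of opening $2\pi/m$ that cover a punctured disc, and $|\lambda|^\rho=|s|^{-N/2}$. After shrinking the sectors slightly, (RS) applies. By (11), the function $\Phi=-\Psi_0/(2\pi i)$ satisfies the estimate in (a). It is unique by (W), since $2\pi/m>2\pi/N$.

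If the series converged, then by (W) its sum would equal both $G_0$ and $G_1$. This would give $Y_{0,\ell}Y_{1,\ell}\equiv1$. But $Y_{0,\ell}$ is a nonconstant entire function of order less than $1$, so it has zeros. This proves (a).

### Part (b)

We prove the statement for the zeros of every $T_{k,\ell}$ with $1\le\ell\le m-1$, since we need this later. Put
$$E=\omega^{2k+\ell+1}\lambda,\qquad\Phi=-\frac1{2\pi i}\log Y_{k,\ell},$$
with the branch given by (10). For $k=0$, these are the $E$ and $\Phi$ above.

By (7), the large zeros of $T_{k,\ell}$ have $\arg E\to0$, and $T_{k+1,\ell}$ has no large zeros near that direction. By (12), the large zeros of $T_{k,\ell}$ are therefore exactly the solutions of $\Phi(E)\in\mathbb Z+\frac12$ near that direction, with the same multiplicities.

In the variable $\xi=c_0E^\rho$ we have $\Phi=\xi(1+o(1))$, and Cauchy's estimates give $d\Phi/d\xi=1+o(1)$. Fix a small $\delta>0$. For large $C$, the function $\Phi$ is injective on the convex set $\{\operatorname{Re}\xi\ge C,\ |\arg\xi|\le3\delta\}$. By Rouché's theorem, its image contains all large numbers with argument in $[-2\delta,2\delta]$.

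So the large zeros are simple, and they are the points $E^{(n)}=\Phi^{-1}(n+\frac12)$. Consecutive ones differ by $1+o(1)$ in the variable $\xi$, so their moduli increase strictly.

It remains to show that $E^{(n)}$ has index $n$. Let $E_\pm=\Phi^{-1}(n\pm i\delta n)$. Form a closed contour from two pieces:

- the preimage of the segment $[n-i\delta n,\,n+i\delta n]$, from $E_-$ to $E_+$;
- a logarithmic spiral arc from $E_+$ counterclockwise to $e^{2\pi i}E_-$.

For large $n$, $\arg E$ increases along the contour and $|E|\asymp n^{1/\rho}$ on it. The preimage of the real axis crosses it once, at $\Phi=n$. Hence the contour encloses all zeros except $E^{(n)},E^{(n+1)},\dots$.

Let $\mathcal L$ and $\mathcal L^+$ be the logarithms of $T_{k,\ell}$ and $T_{k+1,\ell}$ given by (7). On the first piece, $Y_{k,\ell}$ is positive and runs from $e^{-2\pi\delta n}$ to $e^{2\pi\delta n}$. By (12), the increment of $\log T_{k,\ell}$ along it is
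$$2\pi\delta n-\mathcal L^+(E_+)+\mathcal L^+(E_-).$$

The increment along the second piece is $\mathcal L(e^{2\pi i}E_-)-\mathcal L(E_+)$. From (7), (10) and $\Lambda_k(e^{2\pi i}\lambda)=-\Lambda_{k+1}(\lambda)$, we get
$$\mathcal L(e^{2\pi i}E_-)=-\mathcal L^+(E_-)+o(1),\qquad \mathcal L(E_+)=-2\pi i(n+i\delta n)-\mathcal L^+(E_+)+o(1).$$
The total increment is $2\pi in+o(1)$. So the contour encloses exactly $n$ zeros, and $E^{(n)}=E_n$. This proves (b).

### Part (c)

By (b), $|E_n|^{1/m}\asymp n^{2/N}$. By Stirling's formula, the error in (a) at $E=E_n$ is at most $C'n\,(C'J/n)^{2J/N}$. Take $J=\lceil\eta n\rceil$, with $\eta$ so small that $(2C'\eta)^{2/N}\le e^{-2}$. The error is then $O(ne^{-2\eta n})$. ∎

## 5. From level $\ell$ to level $1$

A tilde marks objects attached to a second monic potential $\tilde V$ of degree $m$. Write $V\equiv_\ell\tilde V$ if $\hat\Psi_\ell[V]-\hat\Psi_\ell[\tilde V]$ is a constant in $2\pi i\mathbb Z$. Explicitly, this means
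$$(\mu_j-\tilde\mu_j)(1-\zeta_j^\ell)\ \begin{cases}=0,&j\ne N/2,\\ \in2\pi i\mathbb Z,&j=N/2.\end{cases} \tag{15}$$
Applying (W) to the functions $G_k-\tilde G_k$ of Section 4 gives
$$V\equiv_\ell\tilde V\quad\Longrightarrow\quad Y_{k,\ell}=\tilde Y_{k,\ell}\ \text{ for all }k. \tag{16}$$

For each $\ell$, consider the ideal of $\mathbb C[v,\tilde v]$ generated by the left sides of (15) with $j\ne N/2$. By Hilbert's basis theorem, we can choose $K=K(m)\ge1$ so that, for every $\ell$, those with $j\le K$ already generate it.

**Lemma 7.** Let $1\le\ell\le m-1$ and $k\in\mathbb Z$. Suppose that the $n$th zero of $T_{k,\ell}$ lies within $n^{-K}$ of a zero of $\tilde T_{k,\ell}$, for all $n$ in a set $\mathcal A$ of positive upper density. Then $V\equiv_\ell\tilde V$.

*Proof.* Use $E$ and $\Phi$ as in the proof of Theorem 1(b), and put $\Theta=\Phi-\tilde\Phi$. The coefficients of $2\pi i\,\Theta$ are the left sides of (15), multiplied by constants of modulus one. For $j=N/2$ the constant is $\pm1$. Since $\tilde\Phi'$ is bounded,
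$$\Theta(E_n)\in\mathbb Z+O(n^{-K})\qquad(n\in\mathcal A). \tag{17}$$

Suppose that (15) fails for some $j\ne N/2$, and take the least such $j$. Then $1\le j\le K$. Differentiating the expansions gives
$$\frac{d\Theta}{d\Phi}=(b+o(1))\,\Phi^{-2j/N}\qquad\text{with }b\ne0 .$$
Positive upper density gives an integer $t\ge1$ such that $n$ and $n+t$ both lie in $\mathcal A$ for infinitely many $n$. For these $n$,
$$\Theta(E_{n+t})-\Theta(E_n)=(bt+o(1))\,n^{-2j/N}.$$
This tends to zero but is not $O(n^{-K})$, which contradicts (17).

So the expansion of $\Theta$ is a constant. By (17), that constant is an integer. ∎

**Proposition 8.** If $V\equiv_\ell\tilde V$, then $V\equiv_1\tilde V$, possibly after replacing $\tilde V(x)$ by $\tilde V(-x)$ when $\ell=m/2$.

*Proof.* By (16),
$$T_{0,\ell+1}\,T_{1,\ell-1}=\tilde T_{0,\ell+1}\,\tilde T_{1,\ell-1}. \tag{18}$$
By Section 4, the number of zeros of $T_{k,r}$ in $|\lambda|\le R$ is
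$$\big(C\sin(r\pi/m)+o(1)\big)R^\rho,$$
where $C>0$ depends only on $m$. This also holds for $r=0$ and $r=m$, since $T_{k,r}$ is then a nonzero constant.

Suppose first that $\ell\ne m/2$. Then $\sin\frac{(\ell+1)\pi}m\ne\sin\frac{(\ell-1)\pi}m$. Let $r\in\{\ell-1,\ell+1\}$ give the larger value, so that $1\le r\le m-1$. By counting zeros in (18), a positive proportion of the zeros of the level-$r$ factor on the left are zeros of the level-$r$ factor on the right. Lemma 7 gives $V\equiv_r\tilde V$.

Now suppose that $\ell=m/2$. A set of zeros of $T_{0,\ell+1}$ of positive upper density is shared with $\tilde T_{0,\ell+1}$ or with $\tilde T_{1,\ell-1}$. In the second case, replace $\tilde V(x)$ by $\tilde V(-x)$.

This reflection shifts sector indices by $N/2=\ell+1$. It takes the pair $\{S_1,S_{\ell+1}\}$ to $\{S_{\ell+2},S_0\}$, so it turns the second case into the first. It preserves the level-$\ell$ spectrum, and hence preserves $\hat\Psi_\ell[\tilde V]$ by Theorem 1(b). Lemma 7 again gives $V\equiv_r\tilde V$, now with $r=\ell+1$.

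In both cases, (15) holds at two consecutive levels $t$ and $t+1$. Subtract the two relations and use
$$(1-\zeta_j^{t+1})-(1-\zeta_j^t)=\zeta_j^t(1-\zeta_j),\qquad\zeta_{N/2}=-1 .$$
This gives (15) at level $1$. ∎

## 6. Polynomial Darboux transformations

Put $\mathcal H=\partial^2-V$ and $\tilde{\mathcal H}=\partial^2-\tilde V$. An *intertwiner* is a nonzero differential operator $D$ with polynomial coefficients such that $\tilde{\mathcal H}D=D\mathcal H$.

Dividing repeatedly by $\mathcal H$, we can write any differential operator with polynomial coefficients as
$$D=\sum_r(A_r+B_r\partial)\mathcal H^r .$$
On solutions of (3), it acts as $y\mapsto Ay+By'$, where $A=\sum A_r\lambda^r$ and $B=\sum B_r\lambda^r$. Its order is $\max(2\deg_\lambda A,\ 2\deg_\lambda B+1)$. Differentiating $Ay+By'$ twice shows that $\tilde{\mathcal H}D=D\mathcal H$ is equivalent to
$$B''+2A'=(\tilde V-V)B,\qquad A''+2(V+\lambda)B'+V'B=(\tilde V-V)A. \tag{19}$$

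**Lemma 9.** Let $D$ be an intertwiner of order $d$. Then $Dy_k=g_k(\lambda)\tilde y_k$, where the $g_k$ are entire, $g_{k+2}=g_k$, and $g_0g_1$ is a polynomial of degree $d$. If $\ell$ is even, then $T_{0,\ell}=\tilde T_{0,\ell}$. If $\ell$ is odd, then $g_1T_{0,\ell}=g_0\tilde T_{0,\ell}$.

*Proof.* The function $Dy_k$ solves the equation for $\tilde V$ and decays in $S_k$. So it equals $g_k\tilde y_k$. Here $g_k$ is the Wronskian of $Dy_k$ and $\tilde y_{k+1}$, and is therefore entire.

The operator $D$ multiplies Wronskians by
$$\Delta=A^2+AB'-A'B-(V+\lambda)B^2 .$$
This is independent of $x$, and its degree in $\lambda$ is exactly $d$. Thus $\Delta W_{j,k}=g_jg_k\tilde W_{j,k}$. In particular $g_kg_{k+1}=\Delta$ for every $k$, and all the claims follow. ∎

**Lemma 10.** A Darboux pair $(V,\tilde V)$ has the intertwiner $(\partial-w)^d$.

*Proof.* After conjugation by $e^{\int w}$, the claim becomes
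$$\big(\partial^2+2w\partial+(d+1)w'\big)\partial^d=\partial^d\big(\partial^2+2w\partial-(d-1)w'\big).$$
By Leibniz's rule, this holds if $d=1$ or $w'''=0$. ∎

**Proposition 11.** Let $v_1=\tilde v_1=0$ and $V\equiv_1\tilde V$. If $\hat\Psi_1[V]=\hat\Psi_1[\tilde V]$, then $V=\tilde V$. Otherwise $(V,\tilde V)$ is a Darboux pair.

*Proof.* Let $2\le j\le m$. Then $\zeta_j\ne1$ and $1+\sigma_j>0$. By (4) and (5),
$$h_j=\frac{\Gamma(1-\frac{j-1}m)}{2m\sqrt\pi}\,v_j+(\text{a polynomial in }v_1,\dots,v_{j-1}).$$
So the coefficients $\mu_j(1-\zeta_j)$ determine $v_2,\dots,v_m$ successively. This proves the first assertion.

In the remaining case, $m$ is even, $V\ne\tilde V$, and $v_j=\tilde v_j$ for $j<N/2$. Hence $F=\tilde F$, and this is a polynomial. By (S),
$$y_k=O\big(|x|^{-m/4-(-1)^k\operatorname{Re}\nu}\big)\,e^{-(-1)^kF}\qquad\text{for }|\arg x-2\pi k/N|\le2\pi/N, \tag{20}$$
as $x\to\infty$, locally uniformly in $\lambda$. By Cauchy's estimates, the same bound holds for the $\lambda$-derivatives of $y_k$. It holds for $y_k'$ with an extra factor $|x|^{m/2}$.

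*Step 1: an intertwiner exists.* Put $C_k=W_{k-1,k+1}$. Since consecutive Wronskians equal $1$,
$$y_{k-1}+y_{k+1}=C_ky_k .$$
By (12) and (16), $C_kC_{k+1}=\tilde C_k\tilde C_{k+1}$ for all $k$.

Fix $\lambda$ outside the countable set where some $C_k$ vanishes. Put $e_k=\tilde C_0$ for even $k$ and $e_k=C_0$ for odd $k$. Then $C_k/\tilde C_k=e_{k+1}/e_k$. So the functions $e_k\tilde y_k$ satisfy the same recurrence as the $y_k$.

Define entire functions $A(x)$ and $B(x)$ by requiring $Ay_k+By_k'=e_k\tilde y_k$ for $k=0,1$. By the recurrence, this identity holds for all $k$. Hence, for every $k$,
$$A=e_k\tilde y_ky_{k+1}'-e_{k+1}\tilde y_{k+1}y_k',\qquad B=e_{k+1}\tilde y_{k+1}y_k-e_k\tilde y_ky_{k+1}.$$
In the sector $2\pi k/N\le\arg x\le2\pi(k+1)/N$, the exponentials in (20) cancel in these products. By Liouville's theorem, $A$ and $B$ are polynomials, with degrees bounded independently of $\lambda$. They are not both zero, and they satisfy (19).

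With the degrees bounded, (19) is a finite homogeneous linear system whose matrix is polynomial in $\lambda$. It has a nonzero solution for infinitely many $\lambda$. So its columns are dependent over $\mathbb C(\lambda)$, and it has a nonzero solution $A,B\in\mathbb C[x,\lambda]$. After dividing by common factors in $\mathbb C[\lambda]$, we may assume that there is no $\lambda$ for which $A$ and $B$ both vanish identically in $x$.

Let $D$ be the corresponding intertwiner, and let $d$ be its order. The coefficient of $\partial^{d+1}$ in $\tilde{\mathcal H}D=D\mathcal H$ shows that the leading coefficient of $D$ is constant. We normalize it to be $1$. Since $V\ne\tilde V$, we have $d\ge1$. By our choice of $A$ and $B$, the functions $g_0$ and $g_1$ of Lemma 9 have no common zero.

*Step 2: the kernel of $D$.* The kernel consists of entire functions, has dimension $d$, and is invariant under $\mathcal H$.

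Let $\lambda_0$ be a zero of $g_k$ of order $r$. Differentiating $Dy_k=g_k\tilde y_k$ in $\lambda$ shows that the functions
$$\partial_\lambda^ty_k(\cdot,\lambda_0)/t!,\qquad 0\le t<r,$$
lie in $\ker D$. They form a Jordan chain for $\mathcal H$ with eigenvalue $\lambda_0$.

The zeros of $g_0$ and $g_1$ are disjoint, and their orders sum to $d$. So the generalized eigenspace at $\lambda_0$ in $\ker D$ has dimension exactly $r$, and these eigenspaces span $\ker D$. In particular, the eigenspace at $\lambda_0$ is spanned by the chain above for *every* $k$ of the given parity.

The sectors in (20) with $k$ of one parity cover the plane. Thus, if $g_0(\lambda_0)=0$, every element of this eigenspace is $e^{-F}$ times a polynomial that is $O(|x|^{-m/4-\operatorname{Re}\nu})$. This forces $\operatorname{Re}\nu\le-m/4$. Likewise, a zero of $g_1$ gives polynomials times $e^F$, and forces $\operatorname{Re}\nu\ge m/4$.

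These two cases exclude each other. Therefore
$$\ker D=e^{\pm F}\mathcal P$$
for one choice of sign, where $\mathcal P$ is a $d$-dimensional space of polynomials.

Since $D$ is monic with entire coefficients, the Wronskian of a basis of $\ker D$ has no zeros. So the Wronskian of a basis of $\mathcal P$ is constant. A basis with degrees $n_1<\dots<n_d$ has a Wronskian of degree $\sum n_t-d(d-1)/2$. Hence $\mathcal P$ consists of all polynomials of degree less than $d$, and
$$D=(\partial-w)^d,\qquad w=\pm F',\qquad\deg w=m/2 .$$

*Step 3: the potentials.* The coefficient of $\partial^d$ in $\tilde{\mathcal H}D=D\mathcal H$ gives $\tilde V=V-2dw'$.

The space $\mathcal P$ is invariant under
$$\mathcal M=e^{\mp F}\mathcal He^{\pm F}=\partial^2+2w\partial+\phi,\qquad\phi=w^2+w'-V .$$
If $d=1$, then $\phi=\mathcal M1$ is constant, so $V=w^2+w'+c$.

If $d\ge2$, then
$$\mathcal Mx^{d-1}-x\mathcal Mx^{d-2}=2(x^{d-2})'+2wx^{d-2}$$
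has degree at most $d$. So $\deg w\le2$, which means $m=4$. The condition $\mathcal Mx^{d-1}\in\mathcal P$ then says that $2(d-1)w+x\phi$ has degree at most $1$. Thus $\phi+(d-1)w'$ is constant, and $V=w^2+dw'+c$. ∎

## 7. Proofs of the remaining results

Call $U$ *centered* if $a_1=0$. Every potential has a unique centered translate, and reflection preserves centering. Propositions 8 and 11 give the following statement.

> **(R)** Let $U,\tilde U$ be centered, with $V\equiv_\ell\tilde V$. After possibly replacing $\tilde U(z)$ by $\tilde U(-z)$ when $\ell=m/2$, either $\tilde U=U$ or $(U,\tilde U)$ is a Darboux pair. If moreover $\ell$ is odd and $c_j(a)=c_j(\tilde a)$ for all $j$, then the first alternative holds.

For the last sentence, note that $1-\zeta_{N/2}^\ell=1-\zeta_{N/2}$ when $\ell$ is odd. So $\hat\Psi_\ell$ and $\hat\Psi_1$ have the same constant term.

**Proof of Theorem 2.** Statement 2 implies statement 1 trivially. Statement 1 implies statement 3 by centering, Lemma 7 and (R). Statement 3 implies statement 2 by Lemmas 9 and 10. These lemmas also show that a Darboux pair is isospectral when $\ell$ is even.

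Finally, suppose that $\ell$ is odd and the spectra are equal. By Theorem 1(b), $c_j(a)=c_j(\tilde a)$ for all $j$. After centering, the last sentence of (R) applies. ∎

**Proof of Corollary 3.** Sufficiency follows from Theorem 2 after a dilation.

For necessity, let $U$ have degree $m$ and leading coefficient $\alpha$. Dilation and Theorem 1 give $n\sim c_0\alpha^{-1/m}E_n^\rho$. So the spectrum determines $m$ and $\alpha$. After a common dilation and real translations, both potentials are monic and centered, and $\ell=m/2$.

By (R), up to reflection they are equal, or they form a Darboux pair with $\deg w=\ell$ even. In the latter case, $\pm w$ is the polynomial part of $\sqrt U$, so $w$ is real. If $m=4$, centering makes $w$ an even function, and the partner of $U$ is just $U(-z)$. If $m>4$, then $d=1$. ∎

**Proof of Theorem 4.** The potential $U^*$ has coefficient vector $\bar a$, and its spectrum is the complex conjugate of that of $U$.

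*Sufficiency.* In case (A), $U^*=U$. In case (B), $U^*(z)=U(-z)$. In case (C), $U^*=w^2-w'+c$, because $(w')^*=-(w^*)'$. In all three cases, Theorem 2 shows that the spectrum is invariant under conjugation. Large eigenvalues have distinct moduli by Theorem 1(b), so they are real.

*Necessity.* Center $U$, and suppose that infinitely many $E_n$ are real. Taking imaginary parts in the expansion of $\Phi(E_n)=n+\frac12$ shows successively that every $c_j(a)$ is real. Hence $c_j(\bar a)=c_j(a)$ for all $j$, and (R) applies to $U$ and $U^*$.

The first alternative of (R) gives (A) or (B). Otherwise $m$ and $\ell$ are even, and we have a Darboux pair. If $m=4$, then $\ell=2$ and the partner of $U$ is $U(-z)$, which again gives (A) or (B). So assume $d=1$ and $U=w^2+w'+c$. There are two possibilities.

- **No reflection was used.** Then $(w^*)^2-(w^*)'+\bar c=w^2-w'+c$. Comparing the polynomial parts of the square roots gives $w^*=\pm w$. The minus sign would make $w'$ constant, whereas $\deg w\ge2$. So $w^*=w$ and $c\in\mathbb R$. This is (C).
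- **A reflection was used.** Then $\ell=m/2$ and $\bar w^2+\bar w'+\bar c=w^2-w'+c$, where $\bar w$ has the conjugate coefficients. Again $\bar w=\pm w$. Since $U$ is monic, $w$ has leading coefficient $\pm1$, so $\bar w=w$. Then $w'$ is constant, which is impossible. ∎
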